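\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\CT}{\Gamma_{\mathit{CT}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Credible punishments and mediators when $n>2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a trusted mediator can be replaced by synchronous cheap talk, in a sequential equilibrium that resists coalitions of up to $k$ of the $n$ players, if $n>2k$ and there is a punishment equilibrium. The bound is optimal. Geffner and Halpern gave the bound $n>3k$ without punishments and asked whether a punishment lowers it to $n>2k$. For $k=1$ our result proves the three-player theorem claimed by Ben-Porath, and needs no public announcements. The implementation is exact, uses a finite alphabet, and ends in finite expected time.

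For $k\ge2$ we also show that Geffner and Halpern's definition of $k$-resilient sequential equilibrium asks too much: under it, their theorem fails however large $n$ is. We therefore exempt two kinds of off-path information sets of coalitions. Individual players are rational at every information set.
\end{abstract}

\section{Introduction}

A trusted \emph{mediator} lets the players of a game use each other's private information and correlate their actions. A long line of work asks when the players can reach the same outcome by \emph{cheap talk}, that is, by exchanging messages among themselves. B\'ar\'any~\cite{Barany} and Forges~\cite{Forges} showed that four players suffice for Nash equilibrium. Abraham, Dolev, Gonen, and Halpern~\cite{ADGH} considered \emph{$k$-resilient} Nash equilibria, which resist joint deviations by up to $k$ of the $n$ players. They showed that $n>3k$ suffices in general, and that $n>2k$ suffices if the players have a way to punish a deviation. Abraham, Dolev, and Halpern~\cite{ADH} gave matching lower bounds.

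Nash equilibrium does not ask whether anyone would want to carry out the punishment. \emph{Sequential equilibrium}~\cite{KW} does. Ben-Porath~\cite{BP} claimed that a mediator can be implemented in sequential equilibrium by three or more players, provided that some Bayesian Nash equilibrium is worse for every type of every player. His proof has an error, and the correction requires four players~\cite{ADH,BPnote}. Without punishments, Gerardi~\cite{Gerardi} proved that five players suffice. The main theorem of Geffner and Halpern~\cite{GH} (GH from now on) states that $k$-resilient sequential equilibria can be implemented if $n>3k$. GH ask whether $n>2k$ is enough when there is a punishment equilibrium.

We show that it is. For $k=1$ we obtain Ben-Porath's statement for three players, with the usual notion of sequential equilibrium and with private channels only. As in \cite{BP,Gerardi}, the prior has full support. As in \cite{ADGH}, the conversation has finite expected length but no fixed deadline; three players cannot in general implement a mediator in a bounded number of rounds~\cite{ADH}. If the prior and the utilities are rational, we also implement strongly resilient equilibria with irrational probabilities. GH use real-valued messages for this (see also Wang~\cite{Wang}), whereas our alphabet is finite.

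For $k\ge 2$ the question has to be restated. GH require the prescribed strategies to be optimal for a coalition that pools its information, after every history. But each member's prescribed strategy uses only that member's information. We show that this requirement can be unsatisfiable even with a mediator, and that it makes the main theorem of GH false for all $k\ge2$. We keep the requirement everywhere for single players. For larger coalitions we waive it in two situations: when a member has already deviated, and when a member makes its final move unaware of a deviation that the pooled information would reveal. In particular, punishing a deviation by others must still be optimal for a coalition.

The protocol combines known tools: private computation with an honest majority~\cite{BGW}, random audits as in \cite{BP}, masked tables of outputs~\cite{Forges,IKMOP}, and the decoy iterations of rational secret sharing~\cite{HT,ADGH}. The difficulty is to make the punishment credible. A player who receives inconsistent shares of its recommendation cannot tell whether the others have just learned theirs, and the shares may say something about their types. Even a small probability of either can destroy its incentive to punish. We construct consistent beliefs under which such a player is \emph{certain} that everybody else gave up earlier, and that all it has heard from them since is noise. Like the $k$-paranoid beliefs of GH, these come from trembles of different orders of magnitude. Their content is different: a $k$-paranoid player believes that the others are carrying on without it.

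Section~\ref{sec:defs} contains the definitions. Section~\ref{sec:main} states the main result, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:limits} contains the lower bounds and the counterexamples.

\section{$k$-resilient equilibrium}\label{sec:defs}

\subsection{Communication equilibrium and punishment}

Throughout, $\Gamma$ is a finite Bayesian game with players $P=\{1,\dots,n\}$, type profiles $T=\prod_iT_i$, action profiles $A=\prod_iA_i$, utilities $u_i:T\times A\to\mathbb R$, and a prior $q$ with $q(t)>0$ for all $t\in T$. Normal-form games are the case $|T|=1$. A \emph{correlated strategy profile} is a map $\mu:T\to\Delta(A)$. It is \emph{rational} if all its probabilities are rational.

Fix $k\ge1$. A \emph{coalition} is a nonempty set $K$ of at most $k$ players. The other players are its \emph{outsiders}. We write $u_i(\cdot\mid t_K)$ for expected utility conditional on the types of $K$. Deviations by a coalition may use all the information of its members and may be jointly randomized. A coalition \emph{cannot gain} if each deviation leaves some member no better off. It cannot gain \emph{in the strong sense} if each deviation leaves every member no better off. Each definition below has a strong version, obtained by using the strong sense. The two versions agree if $k=1$.

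\begin{definition}
A correlated strategy profile $\mu$ is a \emph{$k$-resilient communication equilibrium} if the following holds for all coalitions $K$ and all $t_K$. When a mediator collects reports $t'$, draws $a$ from $\mu(t')$, and privately recommends $a_i$ to each $i$, and the outsiders are truthful and obedient, $K$ cannot gain by misreporting, disobeying, or both.
\end{definition}

\begin{definition}\label{def:punish}
A profile $\tau$ of strategies $\tau_i:T_i\to\Delta(A_i)$ is a \emph{$k$-punishment equilibrium} for $\mu$ if, for all coalitions $K$ and all $t_K$, $K$ cannot gain by deviating from $\tau$ in $\Gamma$, and
\begin{equation}\label{eq:punish}
u_i(a_K,\tau_{-K}\mid t_K)<u_i(\mu\mid t_K)\qquad\text{for all $i\in K$ and $a_K\in A_K$.}
\end{equation}
\end{definition}

For $k=1$ this is Ben-Porath's condition. The formal definition in GH compares utilities only before the types are drawn. Proposition~\ref{prop:exante} shows that this is not enough.

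\subsection{Cheap-talk games}

The game $\CT$ has a finite alphabet containing a symbol $\bot$ for silence. After the types are drawn, it proceeds in rounds $1,2,\dots$, each with two steps.
\begin{itemize}
\item In the \emph{message step}, the active players simultaneously send a symbol to each player over private authenticated channels. A player records its coin tosses in its message to itself.
\item In the \emph{move step}, each active player either waits or \emph{moves}, that is, chooses its action in $\Gamma$. Moves are not observed. A player who has moved is inactive: it sends only $\bot$ and observes nothing more.
\end{itemize}
A player who never moves is assigned a fixed default action. A strategy profile $\sigma$ \emph{implements} $\mu$ if, for each $t$, all players move with probability 1 and their actions have distribution $\mu(t)$.

\subsection{Sequential equilibrium}

A \emph{$K$-information set} consists of the global histories, at a given step, in which the members of $K$ have given local histories. It is a finite set. A belief system $b$ assigns a distribution to each $K$-information set of each coalition $K$. It is \emph{consistent} with $\sigma$ if there are completely mixed profiles $\sigma^m$ that converge pointwise to $\sigma$ and whose Bayesian beliefs converge pointwise to $b$.

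The profile $\sigma$ is a \emph{$k$-resilient Nash equilibrium} if no coalition can gain at the start of the game, whatever its types. GH call a consistent pair $(\sigma,b)$ a $k$-resilient sequential equilibrium if no coalition $K$ can gain at any $K$-information set, given $b$. We call this the \emph{unrestricted} notion.

\begin{definition}\label{def:seq}
A consistent pair $(\sigma,b)$ is a \emph{restricted $k$-resilient sequential equilibrium} if no coalition $K$ can gain at any $K$-information set $I$, except possibly when $|K|\ge2$ and one of the following holds:
\begin{itemize}
\item[(E1)] some member of $K$ has made a choice to which $\sigma$ gave probability $0$;
\item[(E2)] $I$ has probability $0$ under $\sigma$, but some member has moved, or now moves with positive probability, at a local history that has positive probability under $\sigma$.
\end{itemize}
\end{definition}

Such a pair is both a sequential equilibrium in the usual sense and a $k$-resilient Nash equilibrium. For $k=1$ there are no exceptions, and the definition is that of GH. Exception (E1) is the analogue for coalitions of Reny's weak sequential rationality~\cite{Reny}. Propositions~\ref{prop:E2} and~\ref{prop:E1} explain why exceptions are needed.

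\section{The main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $n>2k$, and let $\mu$ be a (strongly) $k$-resilient communication equilibrium of $\Gamma$ that has a (strong) $k$-punishment equilibrium. If $\mu$ is rational then, for every sufficiently large finite alphabet, $\mu$ is implemented by a restricted (strongly) $k$-resilient sequential equilibrium of $\CT$ with a finite expected number of rounds. In the strong case, $\mu$ need not be rational if $q$ and the utilities are.
\end{theorem}

\begin{corollary}
Let $n\ge3$, and let $\mu$ be a communication equilibrium that gives every type of every player strictly more than some fixed Bayesian Nash equilibrium does. If $\mu$ is rational, or if $q$ and the utilities are rational, then $\mu$ is the outcome of a sequential equilibrium of $\CT$.
\end{corollary}

\subsection{Outline of the proof}

The players repeatedly build a secret-shared table of recommendations, without using their types. Usually they audit the construction and discard the table. Otherwise they announce masked types and open the corresponding entry. Even then the table is usually blank, and they start again. A player who sees anything wrong plays its part of the punishment and falls silent. Any cheating that could not be reproduced with the mediator is very likely to be caught before anything has been revealed. This gives a $k$-resilient Nash equilibrium.

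We then choose trembles under which every unexpected observation is best explained by an earlier breakdown among the other players. This makes punishing optimal. It also ensures that nobody ever believes that another player is in the middle of a complicated deviation. Behavior after such a deviation can therefore be defined by solving a one-player decision problem.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\tau$ be the punishment equilibrium. Since $n>2k$, every coalition has at least $k+1\ge2$ outsiders.

We first reduce to rational probabilities. If $\mu$ is rational, let $\M=\{\mu\}$. Otherwise we are in the strong case, and the strongly $k$-resilient communication equilibria form a polytope defined by rational inequalities. Intersect it with a box that contains $\mu$, has rational corners, and is so small that (\ref{eq:punish}) holds throughout. Let $\M$ be the set of vertices of the intersection. In both cases $\M$ is a finite set of rational equilibria satisfying (\ref{eq:punish}), and $\mu$ is in its convex hull.

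Let $\gamma>0$ be the smallest gap in (\ref{eq:punish}) over all elements of $\M$, and let $D$ be the difference between the largest and the smallest utility in $\Gamma$. Fix an integer $N\ge\max(2,|\M|,1+D/\gamma)$, and put $\delta=1/N$ and $p=\delta^2$. Then
\begin{equation}\label{eq:delta}
\delta D\le(1-\delta)\gamma .
\end{equation}
In a convex combination of $\M$, some element has weight at least $1/|\M|\ge p$. Hence $\mu=p\mu^1+(1-p)\mu'$ with $\mu^1\in\M$ and $\mu'$ in the convex hull. Repeating this gives $\mu^1,\mu^2,\ldots\in\M$ with
\begin{equation}\label{eq:mix}
\mu=\sum_{r\ge1}p(1-p)^{r-1}\mu^r .
\end{equation}

\subsection{Constructing a $k$-resilient Nash equilibrium}

We use the theorem of Ben-Or, Goldwasser, and Wigderson on private computation (\cite{BGW}; see \cite{AL} for a full proof). If $n>2k$, any function with a finite domain, taking one input from each player and giving one output to each, can be computed in a fixed number of rounds over private channels, with uniform randomness from finite sets, so that the following holds. When everyone follows the protocol, the distribution of a coalition's view depends only on its own inputs and outputs. Nothing is assumed about what happens after a deviation.

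\begin{lemma}\label{lem:bgw}
Let $Z=(Z_1,\dots,Z_n)$ take finitely many values, with rational probabilities. There is a protocol with a fixed number of rounds, in which each player draws a uniform \emph{tape} from a finite set and then acts deterministically, whose outputs are distributed as $Z$. Given the tapes and messages of a coalition $K$, the outsiders' outputs are distributed as $Z_{-K}$ given $Z_K$.
\end{lemma}

\begin{proof}
Write $Z=\phi(g)$ with $g$ uniform in a finite cyclic group. Each player draws a uniform $g_i$, and the players privately compute $\phi(\sum_ig_i)$. Given the view of $K$, the inputs $g_{-K}$ are uniform among those that yield $Z_K$. So $\sum_ig_i$ is uniform on $\phi_K^{-1}(Z_K)$.
\end{proof}

Identify each $T_i$ with a cyclic group. Fix a large finite field, identify the players with distinct nonzero elements of it, and identify each $A_j\cup\{*\}$ with a subset of it, where $*$ is a new symbol. A \emph{kit} for $\nu\in\M$ is drawn as follows.
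\begin{itemize}
\item Its status $\omega$ is \emph{live} with probability $\delta$ and \emph{blank} otherwise. Independently, a mask $\rho\in T$ is drawn uniformly.
\item For each $x\in T$, the entry $e(x)$ is drawn from $\nu(x-\rho)$ if the kit is live, and is $(*,\dots,*)$ if it is blank.
\item For each $x$ and $j$, $f_{x,j}$ is an independent uniform polynomial of degree at most $k$ with $f_{x,j}(0)=e_j(x)$.
\end{itemize}
Player $i$'s part $Z_i$ consists of $\rho_i$ and all the \emph{shares} $f_{x,j}(i)$. Any $k$ shares of a polynomial are uniform whatever its value at $0$~\cite{Shamir}. So $Z_K$ says nothing about $(\omega,\rho,e)$ beyond $\rho_K$.

We now define a protocol $\pi$. To \emph{announce} a value is to send it to all players. Each round of announcements is followed by an \emph{echo} round, in which each player sends everyone the list of announcements that it received. Each player tests that the announcements lie in the right sets and that every echo equals its own list. Iteration $r$ of $\pi$ has four phases.

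\begin{description}
\item[Phase 1.] The players draw fresh tapes and generate the parts of a kit for $\mu^r$, using Lemma~\ref{lem:bgw}. After each round, each player tests that its view is possible in that protocol.
\item[Phase 2.] Each player $i$ announces a uniform $y_i\in\mathbb Z_N$. An echo follows.
\item[Phase 3.] If $\sum_iy_i\ne0$ there is an \emph{audit}: each player announces its tape, and tests that running Phase 1 on the announced tapes reproduces its own view. If $\sum_iy_i=0$, each player announces its \emph{masked type} $x_i=t_i+\rho_i$. In both cases an echo follows.
\item[Phase 4.] This phase has two rounds. In the first, each player sends ``ok'' to everyone and tests that it gets the same back. The second is the \emph{opening round}. After an audit, it repeats the first. Otherwise each $i$ sends $f_{x,j}(i)$ to each $j$. Player $j$ tests that the $n$ values lie on a polynomial of degree at most $k$, and that its value at $0$ is either $*$ or an action that $\mu^r(t_j,t'_{-j})$ can recommend to $j$ for some $t'_{-j}$. If the value is an action, $j$ plays it.
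\end{description}
At all other move steps the players wait. We pad Phase 1 so that it has the same length for all elements of $\M$ and so that $\pi$ never sends $\bot$. Receiving $\bot$ fails every test.

Under $\pi$, iteration $r$ is the last with probability $p$ once it is reached, and the actions then have distribution $\mu^r(t)$. By (\ref{eq:mix}), $\pi$ implements $\mu$, in $N^2$ iterations on average.

Call a local history \emph{normal} if it has positive probability under $\pi$. A player who has followed $\pi$ has a normal history if and only if all its tests have succeeded. To see the ``if'' direction, note that audited and blank iterations say nothing about the others' types, that the others' masked types are uniform, and that $q$ has full support. Moreover, given its value at $0$, the opened polynomial is uniform among those that agree with the player's own share.

A player \emph{walks out} if, at a normal history in Phase 1, 2, or 3, it sends $\bot$ to at least one other player. Its remaining messages in that round may be arbitrary. We divide the histories of active players that are not normal into three classes.
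\begin{itemize}
\item A player who starts a round with a normal history becomes \emph{alarmed} if it sends messages according to $\pi$ and a test fails, or if it walks out and receives $\bot$ from another player in the same round. It then stays alarmed, whatever it does or sees.
\item A player who has just walked out without becoming alarmed is \emph{leaving}, at the move step of that round only.
\item All remaining histories are \emph{stray}. Every continuation of a stray history is stray.
\end{itemize}
The strategy $\sigma_i$ follows $\pi$ at normal histories. An alarmed or leaving player sends only $\bot$, and moves according to $\tau_i(t_i)$ at any move step. We define $\sigma_i$ at stray histories in Lemma~\ref{lem:stray}. A player who follows $\sigma_i$ from a history that is not stray never reaches one that is. In particular, $\sigma$ implements $\mu$.

We next record what a coalition $K$ can achieve in one iteration. Let $c$ be the transcript of Phase 1 messages between $K$ and the outsiders. Call $c$ \emph{plausible} if it has positive probability under $\pi$. Apart from the moves, types are used only in the masked types and the test of the opened shares. So an iteration in which no outsider announces a masked type tells $K$ nothing about $t_{-K}$.

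\begin{lemma}\label{lem:iter}
Suppose that the outsiders follow $\sigma$ and are all active and normal at the start of an iteration. The following hold for every joint strategy of $K$.
\begin{itemize}
\item[(a)] If an outsider becomes alarmed, all outsiders who remain active become alarmed in the next round. If an outsider passes the test of an echo round, then all outsiders were active in that round and hold the same list.
\item[(b)] If $c$ is not plausible then, with probability at least $1-\delta$, no outsider announces a masked type and some outsider is alarmed by the end of Phase 3.
\item[(c)] If $c$ is plausible, there is a value $z_K$, depending only on $c$, with the following property. Given the types and the view of $K$ after Phase 1, the outsiders' outputs are distributed as their parts of a kit conditioned on $Z_K=z_K$. We refer to this kit below.
\item[(d)] Suppose that $c$ is plausible and that no outsider starts an audit, and condition on the view of $K$ after Phase 1. Then the observations of $K$ and the outsiders' alarms before the opening round are independent of $(\omega,t_{-K})$. If the kit is blank, the observations and alarms of the whole iteration are independent of $t_{-K}$. An outsider $j$ who passes the opening test has received the true shares of $f_{x,j}$.
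\end{itemize}
\end{lemma}

\begin{proof}
(a) An alarmed outsider moves at once and then sends $\bot$ to everyone. An outsider who passes an echo test has received its own list from every other outsider.

(b) Fix an outsider $j$, and imagine that all outsiders draw their values $y_i$ even if they are inactive. The values that $K$ announces to $j$ are chosen without seeing these. So the probability that they are valid and make the total $0$ is at most $\delta$. Outside this event, by (a), no outsider announces a masked type. If in addition no outsider is alarmed by the end of Phase 3, then all outsiders took part in an audit and hold the same list of tapes. The run on these tapes reproduces all their views, so its transcript is $c$. This contradicts the assumption on $c$.

(c) Fix tapes for $K$ that occur together with $c$ under $\pi$, and let $z_K$ be the resulting output. Call the outsiders' tapes \emph{compatible} if, when fed the messages of $K$ in $c$, the outsiders send their messages in $c$. By induction on the rounds, these are exactly the tapes that produce $c$ together with the fixed tapes of $K$. Whatever strategy $K$ uses, given its view and the types, the outsiders' tapes are uniform among the compatible ones. They have the same distribution under $\pi$, given $c$ and the fixed tapes. Now apply Lemma~\ref{lem:bgw}.

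(d) Between Phase 1 and the opening round, the outsiders' messages and tests depend on the types and the kit only through $x_{-K}=t_{-K}+\rho_{-K}$. By (c), this is uniform and independent of $(\omega,t_{-K})$. If $j$ passes the opening test, then all outsiders are active, and they agree on $x$ by (a). Their shares, of which there are at least $k+1$, determine $f_{x,j}$. So all $n$ values are true shares. Finally, in a blank kit the polynomials are independent of $\rho$ and $t$, and $j$ passes the test exactly when it receives the true shares, whatever its type.
\end{proof}

\begin{proposition}\label{prop:nash}
No coalition $K$ can gain (in the strong case, in the strong sense) at a $K$-information set that has positive probability under $\sigma$.
\end{proposition}

\begin{proof}
Fix $K$ and $t_K$. In the strong case, let $U$ be the utility of an arbitrary member. In the other case $\M=\{\mu\}$. The payoff vectors that $K$ can obtain against the mediator then form a convex set, which misses the open orthant above the payoff vector of $\mu$. A separating hyperplane gives a convex combination $U$ of the members' utilities that no such deviation increases.

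In both cases, no deviation against a mediator using $\mu^r$ gives more than $v_r:=U(\mu^r\mid t_K)$. It suffices to show that $\sigma_K$ maximizes the expectation of $U$ at the start of the game, since it then does so at every $K$-information set of positive probability.

Let $v=\min_rv_r$ and $V_r=\sum_{\ell\ge0}p(1-p)^\ell v_{r+\ell}$. Then $V_r=pv_r+(1-p)V_{r+1}$ and $V_r\ge v$, and $\sigma$ yields $V_1$. We may let the members of $K$ postpone their moves, since they can stay silent instead. Let $W_r$ be the supremum of the expectation of $U$ from the start of iteration $r$, when all outsiders are active and normal and the belief of $K$ about $t_{-K}$ is $q(\cdot\mid t_K)$. Put
\[
\eta=\sup_r\max(W_r-V_r,0)<\infty .
\]
We show that $\eta=0$.

Say that $K$ is \emph{punished} if it learns nothing about $t_{-K}$ and all outsiders play $\tau$. It then gets at most $v-\gamma$. It never gets more than $v+D$. By (\ref{eq:delta}), if $K$ is punished with probability at least $1-\delta$, it gets at most $v$.

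Consider iteration $r$, and condition on the view of $K$ after Phase 1. If $c$ is not plausible, $K$ gets at most $v\le V_r$ by Lemma~\ref{lem:iter}(a,b). If its announcements to the outsiders in Phase 2 are invalid or inconsistent, it is punished. So suppose that $c$ is plausible and these announcements are valid and consistent. Then $\sum_iy_i$ is uniform.

If $\sum_iy_i\neq0$, no outsider announces a masked type. Either some outsider is alarmed and $K$ is punished, or the next iteration starts with all outsiders normal. Even if we tell $K$ which is the case, it gets at most $\max(v-\gamma,W_{r+1})\le V_{r+1}+\eta$.

If $\sum_iy_i=0$, say that $K$ \emph{complies} if all its remaining messages to outsiders in this iteration are those that $\pi$ prescribes for some announcement $x_K\in T_K$ and the shares in $z_K$. The coalition decides this before it sees the messages of the opening round. By Lemma~\ref{lem:iter}(d), whatever it has seen and decided by then, the kit is live with probability $\delta$, independently of $t_{-K}$, and its belief about $t_{-K}$ is unchanged.
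\begin{itemize}
\item If $K$ does not comply, some outsider is alarmed in this iteration. If the kit is blank, $K$ is then punished. So it gets at most $v$.
\item If $K$ complies and the kit is blank, it gets at most $W_{r+1}$.
\item If $K$ complies and the kit is live, then $e(x)$ has distribution $\mu^r(x_K-\rho_K,t_{-K})$ given the types. The outsiders pass their tests and play $e_{-K}(x)$. The coalition learns the polynomials $f_{x,j}$ for $j\in K$, which are uniform given its shares and $e_K(x)$. This is a deviation against the mediator with report $x_K-\rho_K$, so it gives at most $v_r$.
\end{itemize}
Thus $K$ gets at most $\delta v_r+(1-\delta)(V_{r+1}+\eta)$ when $\sum_iy_i=0$. Combining the cases,
\[
W_r\le pv_r+(1-p)(V_{r+1}+\eta)=V_r+(1-p)\eta .
\]
Hence $\eta\le(1-p)\eta$, and $\eta=0$.
\end{proof}

\subsection{Constructing the beliefs}

Let $\eps_1=1/m$, $\eps_2=2^{-m}$, and $\eps_3=2^{-m^2}$. As $m\to\infty$, each is negligible compared with every power of the preceding one. At a history that is not stray, a \emph{tremble} is a choice to which $\sigma$ gives probability $0$. For large $m$, let $\sigma^m$ give each tremble probability
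\begin{itemize}
\item $\eps_1$, if the player is alarmed and the tremble is to wait or to send some vector of messages (we call this \emph{noise});
\item $\eps_2^{1+\ell}$, if the tremble is a walkout in which $\ell$ other players are sent a symbol other than $\bot$;
\item $\eps_3$, in all other cases.
\end{itemize}
The remaining probability is divided in proportion to $\sigma$. At stray histories, $\sigma^m$ follows $\sigma$ with probability $1-1/m$ and otherwise chooses uniformly. These profiles are completely mixed and converge to $\sigma$.

Let $I$ be a $K$-information set. The probabilities of the members' own choices are the same in all histories of $I$. So the conditional probability of $h\in I$ under $\sigma^m$ is proportional to its \emph{weight}, the product of $q(t)$ and the probabilities of the outsiders' choices. Call $h$ \emph{admissible} if no outsider makes a tremble of the third kind in $h$. A player can become stray only through such a tremble. So no outsider is stray in an admissible history.

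\begin{lemma}\label{lem:limit}
The beliefs induced by $\sigma^m$ converge to a belief system $b$ that does not depend on how $\sigma$ is defined at stray histories. At each $I$, $b$ is supported on admissible histories that minimize, among admissible histories in $I$, the sum $w(h)$ of the exponents $1+\ell$ of the outsiders' walkouts.
\end{lemma}

\begin{proof}
We first show that $I$ contains an admissible history. This is clear at the start of the game. Otherwise, in round 1 let each outsider send $\bot$ to all other outsiders, and send the members of $K$ what $I$ records. There are at least two outsiders, so all of them walk out and become alarmed. From then on, let them wait and send $K$ what $I$ records. This takes only noise.

An admissible history $h$ has weight $(C_h+o(1))\,\eps_2^{w(h)}\eps_1^{z(h)}$, where $z(h)$ counts the outsiders' noise trembles and $C_h>0$ does not depend on behavior at stray histories. Every other history has weight at most $\eps_3$. Since $I$ is finite, the limit exists. It is proportional to $C_h$ on the admissible histories that minimize $(w(h),z(h))$ lexicographically.
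\end{proof}

The next lemma is what makes the punishment credible.

\begin{lemma}\label{lem:giveup}
Let $I$ be a $K$-information set. Suppose that, for some round $s$, the members of $K$ followed $\sigma$ in all earlier rounds, and the messages that they received in rounds $1,\dots,s$ cannot arise if the outsiders follow $\sigma$. Then, given $b$ at $I$ and whatever $K$ does next, the outsiders send only $\bot$ from now on, and their types and final actions have distribution
\[
q(t_{-K}\mid t_K)\prod_{j\notin K}\tau_j(a_j\mid t_j).
\]
\end{lemma}

\begin{proof}
Let $h\in I$ be admissible. Some outsider trembles in $h$, no later than the message step of round $s$. Before the first such tremble everyone follows $\pi$, so that tremble is a walkout. Let $s_0\le s$ be its round, and let $J$ be the set of outsiders who walk out in round $s_0$. Call $h$ \emph{complete} if, in that round, every player in $J$ sends $\bot$ to all the other outsiders.

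Suppose that $h$ is not complete. Change the round-$s_0$ messages from $J$ to the other outsiders to $\bot$. Every outsider not in $J$ is now alarmed in round $s_0$. So is every player in $J$ who was alarmed in that round of $h$. A player in $J$ who is still not alarmed was leaving in $h$, and hence moved in round $s_0$; let it do the same. Let the alarmed outsiders wait, and reproduce by noise the messages that they send to $K$ in $h$. The new history is admissible and lies in $I$. The total exponent of the walkouts in round $s_0$ has strictly decreased, and the outsiders make no later walkouts. By Lemma~\ref{lem:limit}, $b$ gives $h$ probability $0$.

So $b$ is supported on complete admissible histories. In these, every outsider is alarmed or leaving after the message step of round $s_0$. Those who are still active at $I$ will therefore send only $\bot$ and play $\tau$.

It remains to compute the distribution. Group the complete admissible histories by $s_0$, by $J$, by the messages of the walkouts, and by the outsiders' later messages and moving times. The group and $I$ determine which outsiders are alarmed and which are leaving. Fix a group, the types $t_{-K}$, and the actions $a_j$ of the outsiders who have moved. Up to a factor $1+o(1)$, the total weight of the corresponding histories is the product of
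\begin{enumerate}
\item $q(t)$ and the probabilities $\tau_j(a_j\mid t_j)$ of these actions;
\item a factor that depends only on $m$, $I$, and the group;
\item the probability under $\pi$, given $t$, that round $s_0$ is reached, that $K$ has the history recorded in $I$ up to the start of that round, and that the outsiders not in $J$ send $K$ the recorded messages in that round.
\end{enumerate}
Round $s_0$ is not an opening round, and all earlier iterations were audited or blank. By Lemma~\ref{lem:iter}(d) and the remark before that lemma, the third factor does not depend on $t_{-K}$. Summing over the finitely many groups and letting $m\to\infty$ gives the claimed distribution.
\end{proof}

\subsection{Constructing a $k$-resilient sequential equilibrium}

We can now finish the definition of $\sigma$.

\begin{lemma}\label{lem:stray}
Each $\sigma_i$ can be defined at stray histories so that it is optimal, given $b$, at all of them.
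\end{lemma}

\begin{proof}
Let $I$ be a stray information set of $i$. By Lemma~\ref{lem:limit}, $i$ is certain that no other player is stray. So $i$ faces a decision problem that involves only parts of $\sigma$ that are already defined. We show that this problem has an optimal plan.

Suppose that $i$ receives $\bot$ from another player in a future round. That player is alarmed or inactive and has sent $\bot$ to everyone, so all the other players have moved by the end of the round. Thus $i$ loses nothing by using a pure plan that moves no later than the first such round. These plans form a compact set in the product topology.

An iteration that starts with all the other players active and normal ends that way with probability at most $1-p$, whatever $i$ does. Indeed, if $c$ is not plausible, the probability is at most $\delta\le1-p$ by Lemma~\ref{lem:iter}(b). If $i$'s announcement in Phase 2 is invalid or inconsistent, it is $0$. Otherwise, with probability $\delta^2$ we have $\sum_jy_j=0$ and a live kit, and then every other player is alarmed or moves, by Lemma~\ref{lem:iter}(d).

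Hence the probability that no $\bot$ arrives in the next $L$ rounds tends to $0$ as $L\to\infty$, uniformly over plans. Expected utility is therefore a uniform limit of functions that depend on finitely many choices. It is continuous, and attains its maximum.

We now assign an optimal plan to each stray information set $I$, by induction on its length. Suppose that its immediate predecessor $I'$ is stray, and that $I$ has positive probability given $b$ at $I'$ and the plan assigned to $I'$. Then $I$ inherits that plan. In this case $b$ at $I$ is obtained from $b$ at $I'$ by Bayes' rule, since this holds for every $\sigma^m$ and the denominator has a positive limit. So the inherited plan is optimal at $I$. In all other cases, choose any optimal plan at $I$. Let $\sigma_i$ make at each $I$ the choice of the plan assigned to $I$. Starting from $I$, $\sigma_i$ agrees with that plan with probability 1, and so it is optimal.
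\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $\sigma$ implements $\mu$ in finite expected time, and $b$ is consistent with $\sigma$ by Lemma~\ref{lem:limit}. Proposition~\ref{prop:nash} covers all information sets of positive probability, including all normal histories of single players. Lemma~\ref{lem:stray} covers stray histories. Three cases remain.

\emph{An alarmed player $i$.} Lemma~\ref{lem:giveup} applies with $K=\{i\}$ and with $s$ the round in which $i$ became alarmed. Since $\tau$ is an equilibrium of $\Gamma$, playing $\tau_i$ is optimal.

\emph{A leaving player $i$.} If the messages that $i$ has just received cannot arise when the others follow $\sigma$, Lemma~\ref{lem:giveup} applies again. Otherwise $i$ is certain that the others have followed $\sigma$. A recipient of its $\bot$ is alarmed now, and all the others are alarmed by the end of the next round, whatever $i$ does. That round is not an opening round, because walkouts do not occur in Phase 4. So all the others play $\tau$.

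Moreover, $i$ learns nothing about their types, even if it waits. If it walked out in Phase 1, nobody reaches Phase 3. If it walked out later, $c$ is plausible, and either no other player announces a masked type or Lemma~\ref{lem:iter}(d) applies. So playing $\tau_i$ is optimal.

\emph{A coalition $K$ with $|K|\ge2$, at an information set of probability $0$ where neither (E1) nor (E2) holds.} Since (E1) fails, Lemma~\ref{lem:giveup} applies. Since (E2) fails, every member who has moved or is about to move is alarmed. Every other member is alarmed at the latest when the outsiders' next $\bot$ arrives. So under $\sigma$ the final actions of $K$ lie in the support of $\tau_K(t_K)$.

By the separation argument in Proposition~\ref{prop:nash}, $\tau_K(t_K)$ maximizes some convex combination of the members' utilities against $\tau_{-K}$. In the strong case it maximizes each member's utility. Every action profile in its support then does the same. Hence $K$ cannot gain.
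\end{proof}

\section{Lower bounds and counterexamples}\label{sec:limits}

We write $[E]$ for the indicator of an event $E$.

\subsection{The number of players}

The necessity of $n>2k$ is due to Abraham, Dolev, and Halpern~\cite{ADH}. We prove it under our exact hypotheses, with a game that we will use again.

Let $n>k$, and let $B_1$ and $B_2$ be disjoint nonempty sets of players, called \emph{teams}. Every player chooses \emph{in} or \emph{out}. Each team member $i$ also chooses a number $x_i\in\mathbb Z_3$, and either passes or names an element of $\mathbb Z_3$. Let $X_\beta=\sum_{i\in B_\beta}x_i$. Team $\beta$ \emph{bets on $z$} if all its members name $z$, and the bet is \emph{right} if $z=X_{3-\beta}$. A player on neither team gets $2[\text{all in}]$. A team member gets
\[
[X_1\ne X_2]+[\text{all in}]\bigl(2+[\text{own bet right}]-[\text{own bet wrong}]-[\text{other team's bet right}]\bigr).
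\]
Under $\mu$, everyone is in, all team members pass, and their numbers are uniform subject to $X_1\ne X_2$. Team members get 3 and the others get 2. A strong $k$-punishment equilibrium is obtained by having everyone choose out, with fixed numbers such that $X_1\ne X_2$.

A coalition can place a team's bet only if it contains the team. If it does not also contain the other team, then, given its recommendations, the bet is right with probability at most $1/2$. So no member of a coalition can gain unless the coalition contains both teams. If it does, some member does not gain, because the utilities of two players on opposite teams never sum to more than 6. Thus $\mu$ is $k$-resilient, and strongly so if $|B_1\cup B_2|>k$.

Suppose that $\sigma$ implements $\mu$. Let $c$ be the full transcript between the two teams. With probability 1 it is eventually silent, so it takes countably many values. Let $S_\beta(c)$ be the set of values of $X_\beta$ that have positive probability together with $c$.

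\begin{lemma}\label{lem:bet}
If $S_1(c)\cap S_2(c)=\emptyset$ for some $c$ of positive probability, then one of the teams has a deviation from which all its members gain.
\end{lemma}

\begin{proof}
One of two disjoint nonempty subsets of $\mathbb Z_3$ is a singleton, say $S_2(c)=\{z\}$. Let team 1 follow $\sigma$, except that its members stay silent instead of moving until round $L$. If by then they would all have moved and the transcript agrees with $c$, they bet on $z$. In all other respects their actions are as in $\sigma$. As $L\to\infty$, the probability of betting tends to that of $c$, and the conditional probability that the bet is right tends to 1.
\end{proof}

\begin{proposition}
If $k<n\le2k$, there is a normal-form game with a rational, strongly $k$-resilient communication equilibrium that has a strong $k$-punishment equilibrium, but is not implemented by any $k$-resilient Nash equilibrium of $\CT$.
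\end{proposition}

\begin{proof}
Partition $P$ into two teams of size at most $k$. The probability of a play with transcript $c$ is a product of one factor for each team, so $X_1$ and $X_2$ are independent given $c$. Since $X_1\ne X_2$ with probability 1, the sets $S_1(c)$ and $S_2(c)$ are disjoint. Apply Lemma~\ref{lem:bet}.
\end{proof}

\subsection{The unrestricted definition}

\begin{proposition}\label{prop:E2}
If $n>k\ge2$, there is a normal-form game with a rational $k$-resilient communication equilibrium $\mu$ that has a $k$-punishment equilibrium, but that cannot be implemented in $\CT$ if exception (E2) is removed from Definition~\ref{def:seq}.
\end{proposition}

\begin{proof}
Take $B_1=\{1\}$ and $B_2=\{2\}$, and suppose that an equilibrium $\sigma$ implements $\mu$. Fix $c$ of positive probability. By Lemma~\ref{lem:bet} there is some $z\in S_1(c)\cap S_2(c)$. Take two plays of positive probability with transcript $c$, with $x_1=z$ in the first and $x_2=z$ in the second. The other players can send player 1 what it receives in the first play, and send player 2 what it receives in the second. This gives a history in which players 1 and 2 follow $\sigma$, both pass, and both choose $z$.

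Consider the $\{1,2\}$-information set at which the later of these moves is made. Exception (E1) does not hold there. Under $\sigma$, with positive probability both players end up passing and choosing $z$. Changing the number of a player who moves at this step, in this event only, raises both utilities by 1 in that event. This is so whatever the beliefs are.
\end{proof}

The proof also applies in the model of GH, where all players move simultaneously after a fixed number of rounds. In that model, $\mu$ is the outcome of an unrestricted $k$-resilient sequential equilibrium with a mediator. The mediator sends the recommendations, the players obey them and ignore each other, and trembles are uniform and hence uninformative. So the sets of unrestricted equilibrium outcomes with and without a mediator differ. This contradicts the equality $SE_k(\CT)=SE_k(\Gamma_d)$ in \cite[Theorem 1]{GH} for all $k\ge2$ and $n>3k$. The example has no bearing on the case $k=1$.

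In Bayesian games, a member's own deviation can make the unrestricted notion fail even with a mediator.

\begin{proposition}\label{prop:E1}
If $n>k\ge2$, there is a rational, strongly $k$-resilient communication equilibrium with a strong $k$-punishment equilibrium that is not implemented by any unrestricted $k$-resilient sequential equilibrium, with or without a mediator.
\end{proposition}

\begin{proof}
Player 1's type is a uniform bit. Everyone chooses in or out, and player 2 also guesses the bit. All get 1 if all are in and the guess is right, and 0 otherwise. Under $\mu$ all are in and the guess is right. The punishment is for all to be out.

Suppose that $\sigma$ implements $\mu$, and let player 1 with type 0 behave as type 1 does. With positive probability, play reaches a $\{1,2\}$-information set at which player 2 may move with guess 1. There $\sigma$ gives less than 1. Consistent beliefs say that the outsiders have not deviated. So if the two players continue as if the type were 1, but guess 0, they both get 1.
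\end{proof}

\subsection{The punishment}

The punishment in Theorem~\ref{thm:main} cannot be dropped, and it is not enough for it to work on average over types. As in \cite{ADH}, the obstacle is Byzantine agreement. We use the ring argument of Fischer, Lynch, and Merritt~\cite{FLM}.

\begin{proposition}\label{prop:exante}
There is a three-player game with a rational communication equilibrium $\mu$ and a Bayesian Nash equilibrium $\tau$ such that every player strictly prefers $\mu$ to $\tau$ before the types are drawn, but no Nash equilibrium of $\CT$ implements $\mu$.
\end{proposition}

\begin{proof}
Each player $i$ has a private bit $s_i$, and player 1 has a further bit $v$. These bits are independent and uniform. Everyone chooses in or out, and players 2 and 3 also choose bits $w_2$ and $w_3$. Player $i$ gets $4s_i[\text{all in}]+g_i$, where
\[
g_1=[w_2\ne w_3],\qquad g_2=[w_3\ne v],\qquad g_3=[w_2\ne v].
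\]
Under $\mu$ all are in and $w_2=w_3=v$. This is a communication equilibrium worth 2 to each player. Under $\tau$ all are out and $w_2=w_3=0$. This is an equilibrium worth at most $1/2$.

Suppose that a Nash equilibrium $\sigma$ implements $\mu$. A player with $s_i=0$ gets 0. So, whatever player $i$ does, $g_i=0$ with probability 1 for all types of the other two. Now connect six independent copies of the players, all following $\sigma$, in a ring $1,2,3,1',2',3'$. Give copy $1$ the bit $v=0$, give copy $1'$ the bit $v=1$, and set all other private bits to 0. For any two adjacent copies, a deviating third player can simulate the rest of the ring. The pair $(1,2)$ shows that copy 2 chooses 0. The pair $(3,1')$ shows that copy 3 chooses 1. The pair $(2,3)$ shows that these choices are equal, a contradiction.
\end{proof}

\section{Conclusion}

With a punishment equilibrium, $n>2k$ is the exact threshold for implementing a mediator by synchronous cheap talk with credible threats, as it is for Nash equilibrium. For $k=1$ this holds with the standard definition of sequential equilibrium. For $k\ge2$ it holds with Definition~\ref{def:seq}, and no number of players suffices with the unrestricted definition.

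Several questions are not settled here. GH also ask for a sequential version of the asynchronous bound $n>3k$ of \cite{ADGH19}; our protocol relies on simultaneous messages in Phase 2 and in the opening round. We have not determined whether $n>3k$ suffices for the restricted notion when $k\ge2$ and there is no punishment. Finally, for priors without full support, some communication equilibria are not sequential even with a mediator~\cite{GM}, so a theorem for that case should start from a smaller set of outcomes.

\end{document}
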